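\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf LARGE DEVIATIONS OF SUPREMA OF $U$-STATISTICS:}
\centerline{\bf ALL LEVELS, ALL RANKS, AND UNBOUNDED KERNELS}

\vspace{20pt}

{\footnotesize The logarithmic large deviation asymptotics of the supremum of an
arbitrary uniformly bounded family of $U$-statistics is found at every level. Its
behaviour for small deviations is described for any rank of degeneracy. The results
are carried over to unbounded kernels under Cram\'er's condition, and examples show
the limits of this extension. Exact Bahadur slopes of Kolmogorov-Smirnov-type tests
follow.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $X_1,X_2,\dots$ be independent observations with values in a Polish space $S$
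and common distribution $P$. A kernel of degree $k$ is a symmetric Borel function
$\Psi$ on $S^k$. It generates the $U$-statistic
$$U_n(\Psi)={n\choose k}^{-1}\sum_{1\le i_1<\dots<i_k\le n}\Psi(X_{i_1},\dots,X_{i_k}).$$
Given a family $\{\Phi_t,\ t\in{\cal T}\}$ of kernels of degree $m$, put
$$Z_n=\sup_{t\in{\cal T}}U_n(\Phi_t).$$
Two-sided statistics are obtained by adding the kernels $-\Phi_t$ to the family. The
main examples are the $U$-empirical Kolmogorov-Smirnov statistics
$$DU_n=\sup_t|G_n(t)-G(t)|,\qquad SU_n=\sup_t|G_n(t)-F_n(t)|,$$
where $h$ is a kernel, $G_n(t)=U_n(I\{h<t\})$, $G(t)=EG_n(t)$, and $F_n$ is the
empirical distribution function of a real sample.

Bahadur efficiency of such statistics depends on the limit of
$n^{-1}\ln\PP(Z_n\ge a)$, on its continuity in $a$, and on its behaviour as
$a\to0$. The basic result is due to Nikitin \cite{Nik}.

\medskip
{\bf Theorem 1.1.} {\it Let ${\cal T}$ be an interval and let the kernels be centred
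and uniformly bounded. Assume that the variance $\sigma^2(t)$ of
$E(\Phi_t(X_1,\dots,X_m)|X_1)$ has finitely many zeros, and that the family is
monotone in the parameter. Then for small $a>0$ the limit of
$-n^{-1}\ln\PP(Z_n>a)$ exists, is continuous, and equals
$a^2/(2m^2\sigma_0^2)+O(a^3)$, where $\sigma_0^2=\sup_t\sigma^2(t)$.}
\medskip

The monotonicity condition of \cite{Nik} provides, for every $N$, nodes
$t_1,\dots,t_N$ and a number $\tau_N$, with $\tau_N\to0$, such that
\begin{equation}\label{mon}
Z_n\le\max_{k\le N}U_n(\Phi_{t_k})+\Delta_n(N),\quad
\lim_{N\to\infty}\lim_{n\to\infty}n^{-1}\ln\PP(\Delta_n(N)>\tau_N)=-\infty.
\end{equation}

Theorem 1.1 rests on the work of Nikitin and Ponikarov \cite{NP}, who treated a
single bounded kernel of rank one or two; see \cite{BG} for a recent extension and
application of the rank two case. Milo\v{s}evi\'c and Obradovi\'c \cite{MO} allowed
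a multidimensional parameter and kept the other assumptions. The supremum of a
degenerate family was studied in \cite{BMNO} by means of approximate slopes.

A second line of research concerns large deviation principles. They are known for
$U$-statistics whose kernel has all exponential moments \cite{Arc,EL,ES}, and for
empirical processes and $U$-processes under restrictions on the size of the family
\cite{Wu,E98,SW}. When only some exponential moment is finite, sufficient conditions
for kernels of a special structure are given in \cite{E04}. Such a principle yields
the limit only at continuity points of the rate, and it does not say where these
points are.

We prove that for a uniformly bounded family the limit exists at {\it every} level
$a$, with no centring, non-degeneracy, monotonicity or entropy assumption. Under the
uniform law of large numbers for alternatives, we then prove continuity of the rate
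near zero and find its asymptotics for {\it any rank}. Finally, for small $a$ we
replace boundedness by {\it Cram\'er's condition}, and we show that under this
condition the limit need not exist for larger $a$. To our knowledge these statements
are new even for a single kernel.

\section{Auxiliary arguments and formulation of results}

For measurability we take ${\cal T}$ countable. In applications the supremum over an
interval is a supremum over its rational points. We write $Q^k\Psi=\int\Psi\,dQ^k$.
The symbols $\PP_Q$ and $E_Q$ refer to sampling from $Q$, and $\PP=\PP_P$.
Throughout, $|\Phi_t|\le H$ for all $t$, where the kernel $H$ satisfies Cram\'er's
condition
\begin{equation}\label{C}
P^me^{\lambda H}<\infty\quad\mbox{for some }\lambda>0.
\end{equation}
Let $K(Q)=\int\ln(dQ/dP)\,dQ$ be the Kullback-Leibler information, with
$K(Q)=\infty$ unless $Q\ll P$. We call $Q$ an {\it alternative} if $K(Q)<\infty$. By
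the inequality $xy\le x\ln x-x+e^y$, the kernel $H$ is integrable with respect to any
product of $m$ alternatives.

Denote by $\zeta_k$ the statistic $Z_k$ regarded as a kernel of degree $k$. Since
$U_n(\Phi_t)$ is the average of $U_k(\Phi_t)$ over subsamples of size $k$,
\begin{equation}\label{sub}
Z_n\le U_n(\zeta_k),\qquad m\le k\le n.
\end{equation}
This is the known reversed submartingale property \cite{NoPo}. For each alternative
$Q$ it shows that the means $E_QZ_n$ decrease to a finite limit
$$b(Q)=\inf_kQ^k\zeta_k\ge\sup_tQ^m\Phi_t.$$
By (\ref{sub}) and the law of large numbers for $U$-statistics,
$\limsup_nE_Q(Z_n-b(Q))_+\le Q^k\zeta_k-b(Q)$ for every $k$. Hence $Z_n\to b(Q)$ in
$L^1(\PP_Q)$. Put
$$g(a)=\inf\{K(Q):\ b(Q)\ge a\},\qquad\inf\emptyset=+\infty.$$

{\bf Theorem 2.1.} {\it For any uniformly bounded family of kernels and any real $a$,}
\begin{equation}\label{LD}
\lim_{n\to\infty}n^{-1}\ln\PP(Z_n\ge a)=-g(a).
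\end{equation}

The function $g$ may have jumps (Example 1 in Section 7), and the theorem covers
them too.

\medskip
{\bf Theorem 2.2.} {\it If {\rm(\ref{C})} holds for all $\lambda>0$, then
{\rm(\ref{LD})} holds at each continuity point of $g$, hence for all but countably
many $a$.}
\medskip

At continuity points the inequality $Z_n\ge a$ may be replaced by $Z_n>a$, here and
below.

To describe $g$ near zero we assume the uniform law of large numbers in the form
\begin{equation}\label{L}
b(Q)=\sup_tQ^m\Phi_t\quad\mbox{for every alternative }Q.
\end{equation}
A law of this kind is needed anyway to calculate Bahadur slopes. It follows from
(\ref{mon}), see Section 8. Consider the projections
$$\varphi_{j,t}(x_1,\dots,x_j)=E\Phi_t(x_1,\dots,x_j,X_{j+1},\dots,X_m).$$
The {\it rank} $r$ of a centred family is the least $j$ such that some
$\varphi_{j,t}$ is not zero a.e. With brackets denoting integration against $P^r$, put
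$$\Lambda=\sup_t\ \sup_{Pu^2\le1}\langle\varphi_{r,t},u^{\otimes r}\rangle .$$
For $r=1$ we have $\Lambda=\sigma_0$. For $r=2$ it is the supremum of the spectra of
the integral operators with kernels $\varphi_{2,t}$. By polarization, $\Lambda>0$
whenever $r$ is odd or the statistic is two-sided.

\medskip
{\bf Theorem 2.3.} {\it Let a centred family of rank $r$ satisfy {\rm(\ref{C})} and
{\rm(\ref{L})}, and let $\Lambda>0$. Then $g$ is continuous on some interval
$[0,a_0]$, $a_0>0$, and}
\begin{equation}\label{exp}
g(a)=\frac12\left(\frac{a}{{m\choose r}\Lambda}\right)^{2/r}+O(a^{3/r}),\qquad a\to0+.
\end{equation}

The leading term is the one suggested by the moderate deviation theorem of
\cite{ES03}. For $r=1$, Theorems 2.1 and 2.3 give Theorem 1.1 with the same
remainder.

\medskip
{\bf Theorem 2.4.} {\it In addition to the assumptions of Theorem 2.3, let one of
the following hold:

{\rm(i)} $r=1$;

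{\rm(ii)} the family is finite or, more generally, for each $\eps>0$ there is a
finite subfamily such that every $\Phi_t$ differs from one of its members by at most
$\eps H$;

{\rm(iii)} condition {\rm(\ref{C})} holds for all $\lambda>0$.

\noindent Then {\rm(\ref{LD})} holds for all sufficiently small $a>0$.}
\medskip

Section 7 shows that (\ref{L}) cannot be weakened to the law of large numbers under
$P$ alone. It also shows that Theorem 2.4 becomes false if we drop either the
smallness of $a$ or conditions (i)--(iii). We do not decide whether (\ref{LD}) holds
at the jumps of $g$ for the unbounded kernels of Theorem 2.2.

\section{Lower bound.}

Let $Q$ be an alternative and let the events $A_n$ depend on $X_1,\dots,X_n$. The
law of large numbers for the log-likelihood ratio gives, for every $\eps>0$,
\begin{equation}\label{cm}
\PP(A_n)\ge e^{-n(K(Q)+\eps)}\bigl(\PP_Q(A_n)-o(1)\bigr).
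\end{equation}
If $b(Q)>a$, then $\PP_Q(Z_n>a)\to1$. Therefore
\begin{equation}\label{low}
\liminf_{n\to\infty}n^{-1}\ln\PP(Z_n>a)\ge-g(a+).
\end{equation}
This suffices at continuity points. For Theorem 2.1 we must also use alternatives
with $b(Q)=a$. The first step is to replace the family by one kernel, which need not
belong to it.

\medskip
{\bf Lemma 3.1.} {\it Let $|\Phi_t|\le M$ for all $t$, and let $Q$ be an
alternative. There is a bounded kernel $\Psi$ of degree $m$ such that
$Q^m\Psi=b(Q)$ and $U_n(\Psi)\le Z_n$ $\PP_Q$-a.s. for all $n\ge m$.}
\medskip

{\it Proof.} All expectations and norms refer to $\PP_Q$. Enumerate ${\cal T}$, and
let $\hat t$ be the first index with $U_N(\Phi_{\hat t})>Z_N-1/N$. It is a symmetric
measurable function of $X_1,\dots,X_N$. For an $m$-element set
$I\subset\{1,\dots,N\}$ put $W_I=\Phi_{\hat t}(X_I)$, where $X_I=(X_i)_{i\in I}$. By
symmetry $E(W_I|X_I)=\Psi_N(X_I)$ for a kernel $\Psi_N$ that does not depend on $I$.
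Moreover $|\Psi_N|\le M$, and $Q^m\Psi_N=EU_N(\Phi_{\hat t})\to b(Q)$ as $N\to\infty$.

Fix $n$, let $N\ge n$, and put ${\cal F}_n=\sigma(X_1,\dots,X_n)$. Conditioning the
inequality $U_n(\Phi_{\hat t})\le Z_n$ gives
\begin{equation}\label{cond}
{n\choose m}^{-1}\sum_{I\subset\{1,\dots,n\}}E(W_I|{\cal F}_n)\le Z_n.
\end{equation}
If $n=m$, the left-hand side is $U_n(\Psi_N)$. If $n>m$, fix $I$ and choose
$J=\lfloor(N-m)/(n-m)\rfloor$ disjoint sets $B_1,\dots,B_J$ of size $n-m$ in
$\{1,\dots,N\}\setminus I$, with $B_1=\{1,\dots,n\}\setminus I$. The variables
$$Y_j=E(W_I|X_I,X_{B_j})-E(W_I|X_I)$$
are conditionally independent and centred given $X_I$, hence orthogonal. They have
equal norms, and $EW_IY_j=EY_j^2$. Bessel's inequality gives $EY_1^2\le M^2/J$. Thus
the left-hand side of (\ref{cond}) differs from $U_n(\Psi_N)$ by a term that tends
to zero in $L^2$ as $N\to\infty$.

Let $\Psi$ be a weak limit point of $\Psi_N$ in $L^2(Q^m)$. It has a symmetric
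version bounded by $M$, and $Q^m\Psi=b(Q)$. Integrating (\ref{cond}) over
$A\in{\cal F}_n$ and passing to the limit, we get $E(U_n(\Psi);A)\le E(Z_n;A)$ for
every such $A$. \hfill$\square$

\medskip
{\bf Lemma 3.2.} {\it If $\Psi$ is a bounded kernel of degree $m$, then
$\liminf_n\PP_Q(U_n(\Psi)\ge Q^m\Psi)>0$.}
\medskip

{\it Proof.} We use the standard fourth moment method. We may assume that $\Psi$ is
not $Q^m$-a.e. constant. Hoeffding's decomposition under $Q$ has the form
$$Y=U_n(\Psi)-Q^m\Psi=\sum_{j=d}^m{m\choose j}U_n(\psi_j),$$
where the kernels $\psi_j$ of degree $j$ are bounded and completely degenerate, and
$\psi_d\ne0$. By orthogonality $E_QY^2\ge cn^{-d}$. In the expansion of
$E_QU_n(\psi_j)^4$ a term vanishes unless each index in it occurs at least twice.
This leaves $O(n^{2j})$ terms out of ${n\choose j}^4$, so $E_QY^4=O(n^{-2d})$. Since
$E_QY_+=\frac12E_Q|Y|$, H\"older's inequality gives
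$$\PP_Q(Y>0)\ge\frac{(E_Q|Y|)^2}{4E_QY^2}\ge\frac{(E_QY^2)^2}{4E_QY^4},$$
which is bounded away from zero. \hfill$\square$
\medskip

If the family is uniformly bounded and $b(Q)\ge a$, the two lemmas show that
$\liminf_n\PP_Q(Z_n\ge a)>0$. By (\ref{cm}),
$\liminf_nn^{-1}\ln\PP(Z_n\ge a)\ge-K(Q)$. Optimizing over $Q$ proves the lower bound
in Theorem 2.1.

\section{Upper bound.}

We use two classical facts. The first is Hoeffding's inequality \cite{Hoe}: for a
kernel $\Psi$ of degree $k$ and any distribution $Q$,
\begin{equation}\label{hoe}
\PP_Q(U_n(\Psi)\ge y)\le\bigl(e^{-y}Q^ke^{\Psi}\bigr)^{\lfloor n/k\rfloor}.
\end{equation}
The second is Sanov's theorem for the empirical measure $L_n$ in the
$\tau$-topology, generated by the integrals of bounded Borel functions
\cite[Theorem 6.2.10]{DZ}. It states that the sets $\{K\le\kappa\}$ are compact, and
that $\limsup_nn^{-1}\ln\PP(L_n\in F)\le-\inf_FK$ for closed measurable sets $F$.
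All neighbourhoods below are open and defined by finitely many integrals.

We say that the events $A_n$ have {\it cost at least $\kappa$ near $Q$} if $Q$ has a
neighbourhood $V$ with
$$\limsup_{n\to\infty}n^{-1}\ln\PP(A_n\cap\{L_n\in V\})\le-\kappa.$$
This property is preserved by finite unions of events.

\medskip
{\bf Lemma 4.1.} {\it If $A_n$ have cost at least $\kappa$ near every $Q$ with
$K(Q)\le\kappa$, then $\limsup_nn^{-1}\ln\PP(A_n)\le-\kappa$.}
\medskip

{\it Proof.} Cover $\{K\le\kappa\}$ by finitely many of these neighbourhoods, and
apply Sanov's theorem to the complement of their union. \hfill$\square$

\medskip
{\bf Lemma 4.2.} {\it Let $Q=qP$ be an alternative and let $\eps>0$.

{\rm(a)} If $\Psi$ is a bounded kernel of degree $k$, the events
$\{U_n(\Psi)>Q^k\Psi+\eps\}$ have cost at least $\kappa$ near $Q$ for every $\kappa$.

{\rm(b)} There is a distribution $Q'=q'P$, with $q'$ bounded and $P|q'-q|<\eps$, that
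has the following property. If $\limsup_nn^{-1}\ln\PP_{Q'}(A_n)\le-\beta$, then $A_n$
have cost at least $K(Q)+\beta-\eps$ near $Q$.}
\medskip

{\it Proof.} (a) Put $\theta=4(k\kappa+1)/\eps$, where $\kappa>0$. Let $\Psi'$ be the
conditional expectation of $\Psi$ given the $k$-th power of a finite partition of
$S$. By dominated convergence the partition can be chosen so that
$Q^k|\Psi-\Psi'|<\eps/4$ and $P^ke^{\theta|\Psi-\Psi'|}\le e$. By (\ref{hoe}),
$$\PP(U_n(|\Psi-\Psi'|)\ge\eps/4)\le e^{-k\kappa\lfloor n/k\rfloor}.$$
Also $U_n(\Psi')=L_n^k\Psi'+O(1/n)$, and $\mu^k\Psi'$ is a polynomial in the masses
that $\mu$ gives to the cells. It remains to take a neighbourhood of $Q$ on which
$\mu^k\Psi'<Q^k\Psi'+\eps/4$.

(b) Let $q'$ be the function $\min(\max(q,1/D),D)$, normalized to be a density. For
large $D$ we have $P|q'-q|<\eps$ and $Q\ln q'>K(Q)-\eps$. For the neighbourhood
$V=\{\mu:\mu\ln q'>K(Q)-\eps\}$, a change of measure gives
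$$\PP(A_n\cap\{L_n\in V\})\le e^{-n(K(Q)-\eps)}\PP_{Q'}(A_n).\eqno\square$$

{\bf Lemma 4.3.} {\it Let $\lambda$ satisfy {\rm(\ref{C})}, and let $Q$ be an
alternative with $b(Q)<a$. Then the events $\{Z_n\ge a\}$ have cost at least $\kappa$
near $Q$ whenever}
$$\kappa<K(Q)+\lambda(a-b(Q))/m.$$

{\it Proof.} Fix $\eps>0$ and take $Q'$ from Lemma 4.2(b). Choose $k$ with
$Q^k\zeta_k<b(Q)+\eps$. Put $H_B=HI\{H>B\}$, and choose $B$ so large that
$Q^mH_B<\eps$ and $(Q')^me^{\lambda H_B}<e^\eps$. Let $\zeta_k^B$ be the analogue of
$\zeta_k$ for the kernels $\Phi_tI\{H\le B\}$. It is bounded,
$Q^k\zeta_k^B<b(Q)+2\eps$, and by (\ref{sub})
$$Z_n\le U_n(\zeta_k^B)+U_n(H_B).$$
By Lemma 4.2(a), the events $\{U_n(\zeta_k^B)>b(Q)+3\eps\}$ have cost at least
$\kappa$ near $Q$. By (\ref{hoe}) and Lemma 4.2(b), the events
$\{U_n(H_B)\ge a-b(Q)-3\eps\}$ have cost at least
$$K(Q)-\eps+\bigl(\lambda(a-b(Q)-3\eps)-\eps\bigr)/m$$
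near $Q$. This exceeds $\kappa$ for small $\eps$. \hfill$\square$
\medskip

{\it Proof of Theorems 2.1 and 2.2.} Let $\kappa<g(a)$. Every $Q$ with
$K(Q)\le\kappa$ has $b(Q)<a$. Since $\lambda$ may be taken arbitrarily large, Lemmas
4.3 and 4.1 give $\limsup_nn^{-1}\ln\PP(Z_n\ge a)\le-\kappa$. Let
$\kappa\uparrow g(a)$ and use the lower bounds of Section 3. \hfill$\square$

\section{The rate function near zero}

In this section and the next, the assumptions of Theorem 2.3 are in force. For
functions on $S^j$, let $\|\cdot\|_s$ be the norm of $L^s(P^j)$. Put
$$\|G\|_\psi=\inf\{c>0:\ P^je^{|G|/c}\le e\},\qquad
\|f\|_*=\sup\{P|fG|:\ \|G\|_\psi\le1\}.$$
Then $\|G\|_s\le es\|G\|_\psi$ for integers $s\ge1$, and hence
$\|f\|_*\le3e\|f\|_{3/2}$. After rescaling the kernels we may assume that
$\|H\|_\psi\le1$. Thus (\ref{C}) holds with $\lambda=1$, and
$\|\varphi_{j,t}\|_\psi\le1$. The positive constants $c,C,C_i$ depend only on $m$
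and $\Lambda$, and $\kappa$ is small in terms of these two quantities.

Let $F(x,y)\ge0$ and $\ell(x)=\ln\int e^{F(x,y)}P(dy)$. The functions $z^{1/c}$ for
$c\ge1$, and $\ln^kz$ on $[e^k,\infty)$, are concave. So Jensen's inequality gives
\begin{equation}\label{slice}
\|F(x,\cdot)\|_\psi\le1+\ell(x),\qquad\|F(x,\cdot)\|_k\le k+\ell(x).
\end{equation}
Since $e^\ell$ and $e^F$ have the same integral, integrating one variable of $\Psi$
against $f$ produces a function of $\psi$-norm at most $2\|\Psi\|_\psi\|f\|_*$.
Therefore
\begin{equation}\label{tens}
|\langle\varphi_{j,t},f_1\otimes\dots\otimes f_j\rangle|\le C\|f_1\|_*\cdots\|f_j\|_*.
\end{equation}
For an alternative $Q=(1+f)P$ we have
\begin{equation}\label{poly}
Q^m\Phi_t=\sum_{j=r}^m{m\choose j}\langle\varphi_{j,t},f^{\otimes j}\rangle,\qquad
K(Q)=P\eta(f),
\end{equation}
where $\eta(f)=(1+f)\ln(1+f)-f$. Instead of $g$ we study
$$\rho(\kappa)=\sup\{Q^m\Phi_t:\ t\in{\cal T},\ K(Q)\le\kappa\}.$$

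{\bf Lemma 5.1.} {\it If $K((1+f)P)\le\kappa$, then $\|f\|_*\le C\sqrt\kappa$.
Moreover,}
$$\rho(\kappa)={m\choose r}\Lambda(2\kappa)^{r/2}+O(\kappa^{(r+1)/2}),\qquad\kappa\to0.$$

{\it Proof.} Put $v=f$ where $f\le0$, and $v=\ln(1+f)$ elsewhere. Let $w=f-v$ and
$D=\eta(f)-v^2/2$. Where $f\le0$ we have $w=0$ and $D\ge0$. Elsewhere
$$w=\int_0^v(e^z-1)\,dz,\qquad D=\int_0^vz(e^z-1)\,dz.$$
Hence $yw-D\le y(e^y-1-y)\le y^3e^y/2$ for all $y\ge0$. Substitute $y=\theta|G|$,
where $\|G\|_\psi\le1$ and $0<\theta\le1/2$. With $\delta=PD\in[0,\kappa]$ we obtain
$$\|w\|_*\le\delta/\theta+C\theta^2,\qquad\|v\|_2^2\le2(\kappa-\delta).$$
The choice $\theta=\sqrt\kappa$ shows that $\|v\|_*$ and $\|f\|_*$ are at most
$C\sqrt\kappa$. By (\ref{tens}), the terms with $j>r$ in (\ref{poly}) are
$O(\kappa^{(r+1)/2})$. In the main term we replace the factors $f$ by $v$ one at a
time:
\begin{align*}
\langle\varphi_{r,t},f^{\otimes r}\rangle
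&\le\Lambda\|v\|_2^r+C_1\kappa^{(r-1)/2}\|w\|_*\\
&\le\Lambda(2\kappa)^{r/2}\Bigl(1-\frac{\delta}{2\kappa}\Bigr)
+C_1\kappa^{(r-1)/2}\Bigl(\frac\delta\theta+C\theta^2\Bigr).
\end{align*}
For $\theta=2C_1\sqrt\kappa/\Lambda$ the coefficient of $\delta$ is negative. This
proves the upper estimate for $\rho$.

For the lower estimate, choose $t$ such that the supremum $\Lambda_t$ of
$\langle\varphi_{r,t},u^{\otimes r}\rangle$ over $\|u\|_2\le1$ exceeds
$\Lambda-\sqrt\kappa$. This form is weakly continuous on the unit ball, so the
supremum is attained at a unit vector $u$, and
$$\Lambda_tu(x)=\langle\varphi_{r,t}(x,\cdot),u^{\otimes(r-1)}\rangle .$$
It follows that $Pu=0$ and $\|u\|_4\le\|\varphi_{r,t}\|_4/\Lambda_t\le C$. Let $u'$
be the function $uI\{|u|\le1/(4\theta)\}$ minus its mean. Then $|\theta u'|\le1/2$,
$\|u'\|_2\le1$, $\|u'\|_3\le C$ and $\|u-u'\|_2\le C\theta$. For $Q=(1+\theta u')P$,
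formula (\ref{poly}) gives
$$K(Q)\le\theta^2/2+C\theta^3,\qquad
Q^m\Phi_t\ge{m\choose r}\Lambda_t\theta^r-C\theta^{r+1}.$$
It remains to take $\theta=\sqrt{2\kappa}-C'\kappa$ with a large constant $C'$.
\hfill$\square$

\medskip
{\bf Lemma 5.2.} {\it For small $\kappa>0$ and all $\kappa'\in[0,\kappa]$,}
$$\rho(\kappa)-\rho(\kappa')\ge c(\kappa-\kappa')\kappa^{r/2-1}.$$

{\it Proof.} Let $Q=qP$, $q=1+f$ and $K(Q)\le\kappa$. Put $\tilde f=\min(f,1)$. Then
$q\tilde f=f+\tilde f^2$, so $\mu=Q\tilde f=P\tilde f^2\in[0,1]$. Each of the
quantities $\tilde f^2$, $q\tilde f^2$ and $q\tilde f\ln q$ is at most $C\eta(f)$, as
one sees by considering $f\to-1$, $f\to0$ and $f\to\infty$.

For $0\le s\le1/2$ consider the distribution $Q_s$ with density
$q_s=q(1+s(\tilde f-\mu))$. The information of $Q_s$ with respect to $Q$ is at most
the chi-square distance, which is at most $s^2Q\tilde f^2$. Thus
$$K(Q_s)\le s^2Q\tilde f^2+Q_s\ln q\le(1+C_2s)\kappa.$$
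Further, $q_s-1=(1+s)f+sd$, where $d=\tilde f^2-\mu q$. We have $\mu\le C\kappa$ and
$\|\tilde f^2\|_{3/2}\le\mu^{2/3}$, whence $\|d\|_*\le C\kappa^{2/3}$. By
(\ref{tens}), (\ref{poly}) and Lemma 5.1,
$$Q_s^m\Phi_t\ge(1+s)^rQ^m\Phi_t-Cs\kappa^{r/2+1/6}.$$
Take the supremum over $t$ and $Q$, and apply Lemma 5.1 again:
$$\rho((1+C_2s)\kappa)\ge\rho(\kappa)+cs\kappa^{r/2},\qquad0\le s\le1/2.$$
With $\kappa'$ in place of $\kappa$, this proves the lemma for
$\kappa'\ge\kappa/(1+C_2/2)$. For smaller $\kappa'$ it follows, with a smaller $c$,
because $\rho$ is non-decreasing. \hfill$\square$
\medskip

{\it Proof of Theorem 2.3.} By (\ref{L}), $a<\rho(\kappa)$ implies $g(a)\le\kappa$,
and $a>\rho(\kappa)$ implies $g(a)\ge\kappa$. By Lemma 5.2, $\rho$ is strictly
increasing near zero, and $\rho(0)=0$. So near zero $g$ is the generalized inverse of
a strictly increasing function, and is therefore continuous. Inverting the expansion
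of Lemma 5.1 gives (\ref{exp}). \hfill$\square$

\section{Unbounded kernels}

Here we prove Theorem 2.4. Case (iii) follows from Theorems 2.2 and 2.3. In the other
cases the lower bound is (\ref{low}). For small $a$ and $0<\kappa<g(a)$ we have
$\rho(\kappa)<a$. It is therefore enough to show that, for small $\kappa>0$,
\begin{equation}\label{goal}
a>\rho(\kappa)\quad\Longrightarrow\quad
\limsup_{n\to\infty}n^{-1}\ln\PP(Z_n\ge a)\le-\kappa.
\end{equation}
If $a>\rho(\kappa)$ and $K(Q)\le\kappa$, then Lemma 5.2 gives
\begin{equation}\label{gap}
a-b(Q)>c(\kappa-K(Q))\kappa^{r/2-1}.
\end{equation}
For $r=1$ and small $\kappa$, the right-hand side is at least $m(\kappa-K(Q))$. So
(\ref{goal}) follows from Lemmas 4.3 and 4.1, and case (i) is proved.

For $r\ge2$ Lemma 4.3 is too weak. We need an estimate in which the large values of
the kernel also benefit from degeneracy.

\medskip
{\bf Lemma 6.1.} {\it Let $Q'=q'P$ with $q'$ bounded, let $0<\sigma\le1$, and put
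$\gamma=\sqrt\sigma+\|q'-1\|_1$. Let $L^{(1)},\dots,L^{(j)}$, $j\le m$, be the
empirical measures of independent samples of size $\nu$ from $Q'$. Suppose that the
functions $T_B$ on $S^j$, $B=1,2,\dots$, tend to zero a.e., and that $|T_B|\le F$
with $P^je^F<\infty$. Then for all large $B$, all large even $p$, and all
$\nu\ge p/\sigma$,
$$\Bigl\|\int T_B\,d(L^{(1)}-P)\cdots d(L^{(j)}-P)\Bigr\|_{L^p(\Omega)}
\le C\sigma\gamma^{j-1}.$$
Here $\Omega$ is the underlying probability space, and $C$ depends only on $m$.}
\medskip

{\it Proof.} We start from a form of Lata{\l}a's inequality \cite{Lat}, and include
its short proof. Let $\xi_1,\dots,\xi_\nu$ be centred i.i.d. variables, and put
$$A=e\max_{2\le s\le p}(\nu/p)^{1/s}\|\xi_1\|_{L^s(\Omega)}/s,$$
where $s$ runs over integers. Then $E|\xi_1|^s\le(p/\nu)s!A^s$ for these $s$. Hence
$E(\sum\xi_i)^p/p!$ is at most the coefficient of $z^p$ in
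$(1+(p/\nu)\sum_{s\ge2}(Az)^s)^\nu$. Putting $z=1/(2A)$, we bound this coefficient by
$(2A)^pe^{p/2}$. Thus
$$\Bigl\|\nu^{-1}\sum\xi_i\Bigr\|_{L^p(\Omega)}\le
C\max_{2\le s\le p}\sigma^{1-1/s}\|\xi_1\|_{L^s(\Omega)}/s.$$

Fix an integer $k\ge2$ so large that $\sigma^{-1/k}\le2$, $(\sup q')^{1/k}\le2$ and
$\|q'-1\|_{k/(k-1)}\le\gamma$. Let $p>k$. For a function $u$ on $S$, apply the last
inequality to $(L^{(1)}-Q')u$, treating $s\le k$ and $s>k$ separately. Apply
H\"older's inequality to $(Q'-P)u$. We get
$$\|(L^{(1)}-P)u\|_{L^p(\Omega)}\le
C\Bigl(\gamma\|u\|_k+\sigma\max_{k<s\le p}\|u\|_s/s\Bigr).$$
Now let $u$ be random and independent of $L^{(1)}$, and put
$\bar u(x)=\|u(x)\|_{L^p(\Omega)}$. For $s\le p$, Minkowski's inequality bounds the
$L^p(\Omega)$-norm of $\|u\|_s$ by $\|\bar u\|_s$. Taking a maximum of at most $p$
variables costs a factor $p^{1/p}\le2$. Hence
$$\|(L^{(1)}-P)u\|_{L^p(\Omega)}\le C(\gamma\|\bar u\|_k+\sigma\|\bar u\|_\psi).$$
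Using this $j$ times, we bound the norm in the lemma by $C$ times a weighted sum of
$2^j$ iterated norms of $T_B$. In each of them every variable receives either the
norm $\|\cdot\|_k$ and the weight $\gamma$, or the norm $\|\cdot\|_\psi$ and the
weight $\sigma$. These iterated norms do not depend on $p$ or $\nu$.

Call a sequence $G_B\ge0$ dominated if it has a majorant $F$ with $e^F$ integrable.
By (\ref{slice}), taking either norm in the last variable turns a dominated sequence
into a dominated one. By Fatou's lemma, both operations preserve the property
$\limsup_BG_B\le1$ a.e. of a dominated sequence. The operation $\|\cdot\|_k$ also
preserves a.e. convergence to zero. So the iterated norm that involves only
$\|\cdot\|_k$ tends to zero. Every other one has upper limit at most one, and its
weight is at most $\sigma\gamma^{j-1}$ because $\sigma\le\gamma$. \hfill$\square$
\medskip

{\it Proof of Theorem 2.4 in case {\rm(ii)}.} By (\ref{hoe}),
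$\PP(\eps U_n(H)\ge\sqrt\eps)\le\exp\{(1-\eps^{-1/2})\lfloor n/m\rfloor\}$. Since
the inequality $a>\rho(\kappa)$ is strict, it suffices to prove (\ref{goal}) with
$Z_n$ replaced by $U_n(\Phi)$, for each single kernel $\Phi$ of the family. The
function $\rho$ still refers to the whole family.

Let $P_i$ denote integration of the $i$-th variable against $P$, and put
$$\Pi=\sum_{J\subset\{1,\dots,m\},\ |J|\ge r}\ \prod_{i\in J}(1-P_i)\prod_{i\notin J}P_i.$$
By the definition of rank, $\Pi\Phi=\Phi$ a.e. Hence $\Phi=\Phi^B+R^B$ a.e., where
the kernel $\Phi^B=\Pi(\Phi I\{|\Phi|\le B\})$ is bounded and
$R^B=\Pi(\Phi I\{|\Phi|>B\})$.

Fix $Q$ with $K(Q)\le\kappa$, and fix $\eps\in(0,\kappa)$. Take $Q'$ from Lemma
4.2(b), and put
$$\beta=\kappa-K(Q)+\eps,\qquad\sigma=2m\beta,\qquad\nu=\lfloor n/m\rfloor.$$
Let $p$ be the least even integer not less than $\beta n$. Then $p\le\sigma\nu$ for
large $n$, and $\gamma\le C\sqrt\kappa$ by Pinsker's inequality.

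The statistic $U_n(R^B)$ is the average, over all permutations of the sample, of
$\int R^BdL^{(1)}\cdots dL^{(m)}$, where the $L^{(i)}$ are built from $m$ consecutive
blocks of length $\nu$. By the definition of $\Pi$, this integral is a sum of
integrals of the kind considered in Lemma 6.1, with $j=|J|\ge r$. In them $T_B$ and
$F$ are obtained from $\Phi I\{|\Phi|>B\}$ and $H$ by integrating out $m-j$
variables. So for large $B$ and $n$,
$$\bigl(E_{Q'}|U_n(R^B)|^p\bigr)^{1/p}\le C_3\beta\kappa^{(r-1)/2}.$$
By Markov's inequality, the events $\{U_n(R^B)>eC_3\beta\kappa^{(r-1)/2}\}$ have
$\PP_{Q'}$-probability at most $e^{-\beta n}$. By Lemma 4.2(b), they have cost at
least $K(Q)+\beta-\eps=\kappa$ near $Q$.

By dominated convergence $Q^mR^B\to0$, so $Q^m\Phi^B<b(Q)+\eps$ for large $B$. By
Lemma 4.2(a), the events $\{U_n(\Phi^B)>b(Q)+2\eps\}$ also have cost at least
$\kappa$ near $Q$. Finally, let $\kappa$ be so small that $eC_3\sqrt\kappa\le c$,
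with $c$ from (\ref{gap}). Then for small $\eps$ we have
$$a>b(Q)+2\eps+eC_3\beta\kappa^{(r-1)/2}.$$
Thus $\{U_n(\Phi)\ge a\}$ has cost at least $\kappa$ near $Q$, and Lemma 4.1
completes the proof. \hfill$\square$

\section{Counterexamples}

1. {\it The rate can jump.} Let $S=\{1,2,3\}$ and
$P=((1-\delta)/4,\ 3(1-\delta)/4,\ \delta)$. Let $\Phi(x,y)$ be the indicator of the
event that $\{x,y\}=\{1,2\}$ or $x=y=3$. Then $b(Q)=2q_1q_2+q_3^2$ for
$Q=(q_1,q_2,q_3)$. The choice $Q=(1/2,1/2,0)$ gives
$g(1/2)\le\frac12\ln\frac43-\ln(1-\delta)$. But $b(Q)>1/2$ forces $q_3>2/3$, so
$g(1/2+)\ge\frac23\ln(1/\delta)-\ln2$. For small $\delta$ there is a jump at $1/2$.

\medskip
In the remaining examples $X_i=(u_i,v_i)$ is uniform on $[0,1]^2$, and
$\chi_1,\chi_2,\dots$ are the Rademacher functions. We write
$$(f\circ h)(X_1,X_2)=f(u_1)h(v_2)+f(u_2)h(v_1).$$

2. {\it The law of large numbers under $P$ is not enough for {\rm(\ref{exp})}.}
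Take $\Phi_i=\chi_1\circ\chi_i$, $i\ge1$. This family is bounded and centred, with
$r=2$ and $\Lambda=1$. Almost surely every pattern of signs occurs among the vectors
$(\chi_i(v_1),\dots,\chi_i(v_n))$. Hence both $Z_n$ and $\sup_i|U_n(\Phi_i)|$ equal
$2|n^{-1}\sum_j\chi_1(u_j)|+O(1/n)$, and they tend to zero under $P$. Nevertheless
$g(a)\sim a^2/8$, whereas (\ref{exp}) would give $a/2$.

\medskip
3. {\it Under Cram\'er's condition the limit need not exist.} We choose inductively
integers $3\le n_1<n_2<\dots$ and $D_1,D_2,\dots$. Let $E_k$ be disjoint intervals in
$[0,1]$ of lengths $e^{-n_k}$, and split $E_k$ into $D_k$ equal parts $E_{k,i}$. Put
$$\Psi_k=n_k\sum_{i\le D_k}I_{E_{k,i}}\circ\chi_i,\qquad\Phi=\sum_k\Psi_k.$$
The single kernel $\Phi$ is centred and non-degenerate, and it satisfies (\ref{C})
with $\lambda=1/2$.

The function $\sum_iI_{E_{k,i}}(u_1)\chi_i(v_2)$ is bounded by one, and it defines an
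operator of norm at most $D_k^{-1/2}$ in $L^2(P)$. Let $Q=qP$, $K(Q)\le3$ and $D>1$.
Then $\|qI\{q\le D\}\|_2^2\le D$ and $Q(q>D)\le4/\ln D$, whence
$$|Q^2\Psi_k|\le2n_k\bigl(DD_k^{-1/2}+8/\ln D\bigr).$$
Given $n_k$, we can thus choose $D_k$ so that $|Q^2\Psi_k|\le2^{-k-1}$ for all such
$Q$. By Theorem 2.1 there is $n_k'>n_k$ with
$$\PP\bigl(U_{n_k'}(\Psi_1+\dots+\Psi_k)\ge1\bigr)\le e^{-5n_k'/2}.$$
Set $n_{k+1}=4n_k'$. The probability that one of $u_1,\dots,u_{n_k'}$ lies in
$\bigcup_{l>k}E_l$ is at most $2n_k'e^{-4n_k'}$. Therefore
$\liminf_nn^{-1}\ln\PP(U_n(\Phi)\ge1)\le-5/2$.

On the other hand, let $n=n_k$. Suppose that $u_1\in E_{k,i}$ for some $i$, and that
$\chi_i(v_j)=1$ and $u_j\notin\bigcup_lE_l$ for $j=2,\dots,n$. This event has
probability at least $e^{-n}(3/8)^{n-1}\ge e^{-2n}$, and on it $U_n(\Phi)=2$. So
$\limsup_nn^{-1}\ln\PP(U_n(\Phi)\ge2)\ge-2$. The limit in (\ref{LD}) therefore exists
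for no $a\in[1,2]$.

\medskip
4. {\it Conditions {\rm(i)--(iii)} cannot be omitted.} Now let the disjoint intervals
$E_k$, $k\ge1$, have lengths $e^{-k}$. Let $f_k$ equal $k$ on one half of $E_k$,
$-k$ on the other half, and zero elsewhere. The family $f_k\circ\chi_i$, $k\ge1$,
$i\le2^{k^2}$, satisfies (\ref{C}). It also satisfies (\ref{L}): outside a large
finite subfamily, the kernels have a common majorant with arbitrarily small
$Q^2$-integral. Here $r=2$ and $\Lambda=\max_kke^{-k/2}=2/e$, so $g(a)\sim ea/4$.

Fix $a>0$ and put $k=\lceil an/2\rceil$. With probability $(1/2-o(1))e^{-k}$, three
things happen together: $f_k(u_1)=k$; none of $u_2,\dots,u_n$ lies in $E_k$; and
$\chi_i(v_2)=\dots=\chi_i(v_n)=1$ for some $i\le2^{k^2}$. Then $Z_n\ge2k/n\ge a$.
Hence $\liminf_nn^{-1}\ln\PP(Z_n\ge a)\ge-a/2$. Since $1/2<e/4$, relation (\ref{LD})
fails for all small $a>0$.

\section{Statistical applications and local Bahadur slopes}

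First we check that (\ref{mon}) implies (\ref{L}). For an alternative $Q$ and large
$N$, relations (\ref{mon}) and (\ref{cm}) show that
$\PP_Q(\Delta_n(N)>\tau_N)\to0$. Thus $b(Q)\le\sup_tQ^m\Phi_t+\tau_N$, and we let
$N\to\infty$.

Under the assumptions of Theorem 2.4, let $Q$ be an alternative with small $b(Q)>0$.
The rate is continuous around $b(Q)$, so by Bahadur's theorem \cite{Bah} the exact
slope of $Z_n$ equals
$$2g(b(Q))=\left(\frac{b(Q)}{{m\choose r}\Lambda}\right)^{2/r}+O\bigl(b(Q)^{3/r}\bigr).$$

1. {\it The statistics $DU_n$ and $SU_n$.} Condition (\ref{L}) holds by the
Glivenko-Cantelli theorem for $U$-statistics \cite{HJS}. Put $G_Q(t)=Q^m(h<t)$. For
any $h$, any $P$ and any $a$ we obtain
$$\lim_{n\to\infty}n^{-1}\ln\PP(DU_n\ge a)=
-\inf\{K(Q):\ \sup_t|G_Q(t)-G(t)|\ge a\}.$$
The same holds for $SU_n$, with $G$ replaced by the distribution function of $Q$. If
the kernels are centred and do not all vanish a.e., then (\ref{exp}) applies,
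whatever their rank.

\medskip
2. {\it A degenerate test of symmetry.} The kernels
$\pm(I\{|x-y|<t\}-I\{|x+y|<t\})$, $t>0$, lead to the Kolmogorov-type test of
\cite{BMNO}. For continuous symmetric $P$ this family has rank two, so Theorem 1.1
does not apply. Theorems 2.1 and 2.3 give $g(a)=a/(2\Lambda)+O(a^{3/2})$, and the
exact slope is equivalent to $b(Q)/\Lambda$.

\medskip
3. {\it An unbounded family.} Let $P$ be the standard exponential law, so that
$2\min(X_1,X_2)$ and $X_1$ have the same distribution. Comparing their integrated
survival functions leads to the kernels $\pm\Phi_t$, where
$$\Phi_t(x,y)=\min(2x,2y,t)-\tfrac12\bigl(\min(x,t)+\min(y,t)\bigr),\qquad t>0.$$
We may take $H=x+y$, and no majorant has all exponential moments. Each term of
$\Phi_t$ is continuous and monotone in $t$, so the usual Glivenko-Cantelli argument
gives (\ref{L}). With $z=e^{-t/2}$ we have
$$\varphi_{1,t}(x)=2\bigl(1-e^{-\min(x,t/2)}\bigr)-\tfrac12\min(x,t)-\tfrac12(1-z^2),$$
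and the variance of this projection is $(1-z)^3(1+3z)/12$. Hence $\Lambda^2=1/12$.
By Theorem 2.4(i), for small $a>0$,
$$\lim_{n\to\infty}n^{-1}\ln\PP\Bigl(\sup_t|U_n(\Phi_t)|\ge a\Bigr)=-\tfrac32a^2+O(a^3).$$

\end{document}
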